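\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cU}{{\cal U}}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\qed}{{\hfill$\square$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{Sharp weights and sharp growth in Matsaev's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Matsaev, put into integral form by Rashkovskii, a weighted lower bound for a subharmonic function with real Riesz masses implies an upper bound. We prove this for a class of measures that contains Rashkovskii's class $\cA$, which answers his question. For a weight $w$, integrability of $\log^-w$ is replaced by that of $\log^+\log^-w$, and this condition is necessary when $w$ is piecewise monotone. We also admit arbitrary nondecreasing majorants. The growth is then governed by a differential equation, for which we find the exact constant.
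\end{abstract}

\section{Introduction. Statement of results}

An entire function that is not too small off the real axis cannot be too large. The classical result of this kind is the following.

\medskip
\noindent{\bf Theorem A} (V.I. Matsaev \cite{M}) {\em Let $\alpha>1$, $k\ge0$. If $f$ is entire and $\log|f(re^{i\theta})|\ge -Cr^\alpha|\sin\theta|^{-k}$ for $r\ge1$, then $\log^+|f(re^{i\theta})|=O(r^\alpha)$.}

\medskip
For $\alpha<1$ the same hypothesis gives exponential type, which extends a theorem of Krein; see \cite[Lecture 26]{L}, and \cite{MM} for related results. Matsaev, Ostrovskii and Sodin \cite{MOS} estimated canonical integrals of genus one in terms of their negative part on the real axis.

Denote by $\cU$ the class of functions subharmonic in $\C$ and harmonic in $\C\setminus\R$, and put $h^\pm=\max\{\pm h,0\}$. Theorem A has an integral version.

\medskip
\noindent{\bf Theorem B} (A. Rashkovskii \cite[Theorem 4]{R}) {\em Let $\Phi\ge0$ be nondecreasing and integrable on $[0,1]$ with $\int_0^1\log^-\Phi<\infty$, and let $r^{-1-\delta}V(r)$ increase for some $\delta>0$. If $u\in\cU$ and
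$$\int_{-\pi}^\pi u^-(re^{i\theta})\Phi(|\sin\theta|)\,d\theta\le V(r)\quad\forall r\ge r_0,$$
then $u(re^{i\theta})\le cV(Ar)$ for large $r$, with $c$ and $A$ independent of $u$.}

\medskip
The other growth theorems of \cite{R} are proved for all measures of a class $\cA$. It consists of the probability measures whose distribution function is continuous and strictly increasing and has an inverse $\mu$ with continuous potential $\int_0^1\log|x-t|\,d\mu(t)$ \cite[Proposition 2]{R}. At the end of \cite{R} it is asked whether Theorem B extends to this class.

We therefore consider a probability measure $\nu$ on $[-\pi,\pi]$, an arbitrary positive nondecreasing function $V$, and the condition
\begin{equation}\label{eq:hyp}
\int_{-\pi}^\pi u^-(re^{i\theta})\,d\nu(\theta)\le V(r)\quad\forall r\ge1.
\end{equation}
We write $\nu(\alpha,\beta)$ for the measure of the open interval $(\alpha,\beta)$.

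\begin{definition}
Let $\lambda(t)$ be the area of the set of pairs $-\pi<\alpha<\beta<\pi$ with $\nu(\alpha,\beta)<e^{-t}$. Call a point $\theta$ regular if
\begin{equation}\label{eq:reg}
\int_0\log^-\nu(\theta+js,\theta+(j+1)s)\,ds<\infty,\quad j=1,2,\ldots
\end{equation}
The measure $\nu$ belongs to the class $\cM$ if
\begin{equation}\label{eq:M}
\int_1^\infty\sqrt{\lambda(t)}\,\frac{dt}t<\infty
\end{equation}
and each of the intervals $(-\pi,0)$, $(0,\pi)$ contains a regular point.
\end{definition}

\begin{proposition}\label{prop:1}
The class $\cM$ contains

{\rm(a)} all measures of the class $\cA$ on $[-\pi,\pi]$;

{\rm(b)} all absolutely continuous probability measures satisfying {\rm(\ref{eq:M})};

{\rm(c)} all probability measures whose absolutely continuous part has a density $w$ with
\begin{equation}\label{eq:ll}
\int_{-\pi}^\pi\log^+\log^-w(\theta)\,d\theta<\infty.
\end{equation}
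\end{proposition}

A measure $\nu\in\cM$ charges every interval. Hence
$$\Psi_+(a)=\int(a-|\theta|)^+d\nu(\theta),\qquad \Psi_-(a)=\int(a-\pi+|\theta|)^+d\nu(\theta)$$
are convex increasing bijections of $[0,\infty)$. Let $\psi_\pm$ be their inverses and $\psi=\psi_++\psi_-$. The function $\psi$ is concave, $\psi(0)=0$, and $2q\le\psi(q)\le2q+2\pi$. For $\kappa>0$, let $U_\kappa$ be the locally absolutely continuous solution on $[1,\infty)$ of
\begin{equation}\label{eq:ode}
\frac{rU'(r)}{U(r)}=1+\kappa\,\psi\left(\frac{V(r)}{U(r)}\right),\qquad U(1)=1.
\end{equation}
Our main result is as follows.

\begin{theorem}\label{theo:1}
Let $\nu\in\cM$ and $\kappa>1/\pi$. There are constants $c$ and $A$, depending only on $\nu$ and $\kappa$, such that every $u\in\cU$ satisfying {\rm(\ref{eq:hyp})} has the bound
$$\max_\theta u(re^{i\theta})\le c\,U_\kappa(Ar)+O(r),\quad r\to\infty.$$
\end{theorem}

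\begin{corollary}\label{cor:1}
Let $\nu\in\cM$, and let $r^{-1-\delta}V(r)$ be nondecreasing for some $\delta>0$. If $u\in\cU$ satisfies {\rm(\ref{eq:hyp})}, then $u(re^{i\theta})\le cV(Ar)$ for large $r$, where $c=c(\nu,\delta)$ and $A=A(\nu)$.
\end{corollary}

By Proposition \ref{prop:1}, this answers the question from \cite{R}. It also removes the monotonicity of the weight from Theorem B and weakens its integrability condition by a whole logarithm. In Theorem A, for $f$ with real zeros, $|\sin\theta|^{-k}$ can thus be replaced by any $M(\theta)\ge0$ with $\int\log^+\log^+M<\infty$: take $w=c/(1+M)$.

When $U_\kappa$ grows faster than $V$, equation (\ref{eq:ode}) describes the true growth.

\begin{theorem}\label{theo:2}
Let $\nu\in\cM$, $0<\kappa<1/\pi$, and $V(r)=o(U_\kappa(r))$. Then there is $u\in\cU$ satisfying {\rm(\ref{eq:hyp})} such that $u(ir)\ge U_\kappa(r)/4$ for all large $r$.
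\end{theorem}

Theorem \ref{theo:1} fails for $\kappa=1/\pi$ as well; see Remark 1 at the end. As an illustration, take the borderline majorant $V(r)=r$. For $w=c|\sin\theta|^k$, $k>-1$, we have $\psi(q)\asymp q^{1/(k+2)}$ as $q\to0$, so the maximal growth is of the exact order $r(\log r)^{k+2}$. For $w=c\exp(-|\sin\theta|^{-\gamma})$, $\gamma>0$, we have $\psi(q)\sim2|\log q|^{-1/\gamma}$, and the bound is
$$r\exp\left\{(1+o(1))\left(\frac{2(\gamma+1)}{\pi\gamma}\log r\right)^{\gamma/(\gamma+1)}\right\}$$
with the best constant. We also get an exact theorem of Krein's type.

\begin{corollary}\label{cor:2}
Let $\nu\in\cM$. Condition {\rm(\ref{eq:hyp})} implies $u^+(z)=O(|z|)$ for all $u\in\cU$ if and only if $\int_1^\infty\psi(V(t)/t)\,t^{-1}dt<\infty$.
\end{corollary}

The double logarithm cannot be improved either.

\begin{theorem}\label{theo:3}
Let $\nu$ be a probability measure such that
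$$\int_0\log^+\log^-\nu(\theta_0,\theta_0+s)\,ds=\infty$$
for some $\theta_0$, or let the same hold for the intervals $(\theta_0-s,\theta_0)$. Then there is a harmonic function $u$ in $\C$, of infinite order, with $\int|u(re^{i\theta})|\,d\nu(\theta)\le1$ for all $r$.
\end{theorem}

\begin{corollary}\label{cor:3}
Let $d\nu=w\,d\theta$, where $w$ has finitely many intervals of monotonicity; for example, $w=\Phi(|\sin\theta|)$ with $\Phi$ nondecreasing. The assertion of Corollary {\rm\ref{cor:1}} holds for $\nu$ if and only if $w$ satisfies {\rm(\ref{eq:ll})}.
\end{corollary}

For general measures, a gap remains between the sufficient condition $\nu\in\cM$ and the necessary condition given by Theorem \ref{theo:3}; see Remark 2.

The proof of Theorem \ref{theo:1} rests on a doubling inequality. We obtain it by an iteration over levels that goes back to Carleman \cite{C} and Domar \cite{D}; Logunov and Papazov \cite{LP} applied that scheme to solutions of elliptic equations with two-sided bounds. Our bound is one-sided. We use it to control the argument of a holomorphic function along rays, and we treat the positivity of the Riesz measure in the same way. The growth is then found from Carleman's formula, as in \cite{M} and \cite{R}, combined with a compactness argument. Theorem \ref{theo:3} is a global counterpart of Beurling's result \cite{Be} on the sharpness of the Levinson--Sj\"oberg theorem.

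\section{The class $\cM$ (Proofs of Proposition \ref{prop:1} and of the doubling inequality)}

{\it Proof of Proposition \ref{prop:1}}. (a) After a change of variables, boundedness of the potential of $\mu$ gives $\iint_{\alpha<\beta}\log^-\nu(\alpha,\beta)\,d\alpha\,d\beta<\infty$. Hence $\lambda(t)=O(1/t)$. The map $(\theta,s)\mapsto(\theta+js,\theta+(j+1)s)$ preserves area, so almost every point is regular by Fubini's theorem.

(b) Condition (\ref{eq:M}) implies that $\nu$ charges both intervals, and every point where the distribution function has a finite positive derivative is regular.

(c) Regular points exist for the same reason. Let $E_t=\{w<e^{-t/2}\}$; by (\ref{eq:ll}), $\int_1^\infty|E_t|\,dt/t<\infty$. If $\nu(\alpha,\beta)<e^{-t}$, then $|(\alpha,\beta)\setminus E_t|<e^{-t/2}$. So either $\beta-\alpha<2e^{-t/2}$, or $E_t$ covers half of $(\alpha,\beta)$. In the second case the maximal function of the indicator of $E_t$ is at least $1/4$ at both $\alpha$ and $\beta$. The Hardy--Littlewood inequality gives $\lambda(t)\le C(e^{-t/2}+|E_t|^2)$, and (\ref{eq:M}) follows. \qed

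In this section and the next we use the logarithmic coordinate $\zeta=x+iy$ and write
$$u(x,y)=u(e^{x+iy}),\quad M_u(x)=\max_yu(x,y),\quad m_u(x)=\frac1{2\pi}\int_{-\pi}^\pi u(x,y)\,dy.$$
Let $\Pi_\pm=\{0\le\pm y\le\pi\}$. The doubling inequality is the following statement.

\begin{proposition}\label{prop:2}
Let $\nu\in\cM$. If $u\in\cU$, $m_u(-15)\ge0$, $M_u(0)\le1$, and
$$\int u^-(x,y)\,d\nu(y)\le1\quad\mbox{for }|x|\le15,$$
then $M_u(1)\le C_\nu$, where $C_\nu$ depends only on $\nu$.
\end{proposition}

We need three lemmas. Fix $\rho\in C^\infty(\R)$ that is positive on $(0,1)$, vanishes elsewhere, and has integral $1$.

\begin{lemma}\label{lem:1}
Let $u\in\cU$, let $\chi\ge0$ be a smooth function supported in $[0,\ell]$, $\ell\in{\mathbb N}$, and put $v(x,y)=\int u(x+s,y)\chi(s)\,ds$.

{\rm(a)} The function $v$ is continuous, subharmonic, and $C^\infty$ in each of the closed strips $\Pi_\pm$. If $m_u(x)\ge0$, then $v$ and each of its derivatives at $(x,y)$ are bounded in modulus by $CM_u(x+\ell+1)$, with $C$ depending only on $\chi$ and the order of the derivative.

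{\rm(b)} If $\chi=\rho$ and $m_u(x)\ge0$, then $M_u(x)\le7M_v(x+3)$.
\end{lemma}

{\it Proof}. (a) By the Poisson--Jensen formula, $y\mapsto u(\cdot,y)$ is continuous in $L^1_{loc}$, and $\int_x^{x+1}|u(s,y)|\,ds\le CM_u(x+2)$ when $m_u(x)\ge0$. This handles $v$ and its derivatives in $x$. The other derivatives are controlled through the equation $v_{yy}=-v_{xx}$ inside the strips.

(b) Take $x=0$. Let $h\ge u$ be the Poisson integral of $u$ in the disk $|z|<e^3$. Its smoothing $\tilde h$ is harmonic in $|z|<e^2$, $\tilde h\ge v$, and $\tilde h(0)=m_u(3)\le M_v(3)$. Since $m_v(1)\ge0$, the mean of $v^-$ over $|z|=e$ is at most $M_v(3)$. So the mean of $|\tilde h|$ there is at most $3M_v(3)$, and the $n$-th Fourier coefficient of $\tilde h$ on the unit circle is at most $3M_v(3)e^{-|n|}$ in modulus. Smoothing multiplies this coefficient by $\int e^{|n|s}\rho(s)\,ds\ge1$. Hence $h\le3M_v(3)\sum e^{-|n|}\le7M_v(3)$ on the unit circle. \qed

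\begin{lemma}\label{lem:2}
Let $W$ be smooth in a closed rectangle $I\times[a,b]$ and holomorphic inside it. Let $\chi\ge0$ be smooth and supported inside $I$, and suppose that $\int|\chi''(x)|\log^+|W(x+iy)|\,dx\le\beta$ for all $y$. Put
$$p_W(y)=\int\chi(x)\log^+|W(x+iy)|\,dx.$$
Then $p_W(y)+\beta y^2/2$ is convex on $[a,b]$. If $\Re W\ge2$ on $I+iy_0$, then $p_W'(y_0)$ exists (one-sided at an endpoint) and $|p_W'(y_0)|\le\frac\pi2\int|\chi'|$.
\end{lemma}

{\it Proof}. Since $\log^+|W|$ is subharmonic, $p_W''\ge-\int\chi''\log^+|W|\,dx\ge-\beta$ in the sense of distributions. Near $I+iy_0$ we have $\log^+|W|=\log|W|$ and $|\arg W|<\pi/2$. By the Cauchy--Riemann equations, $p_W'(y_0)=\int\chi'\arg W\,dx$. \qed

For the rest of the section, $u$ is as in Proposition \ref{prop:2} and $v$ is its smoothing by $\rho$. Let $F_\pm$ be the holomorphic functions in $\Pi_\pm$ with $\Re F_\pm=v$ and $\Im F_\pm(-2)=0$. By Lemma \ref{lem:1}, they are smooth up to the boundary and bounded by an absolute constant for $-6\le x\le-2$. The function
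$$N(x)=\max_\pm\max_{0\le y\le\pi}\int_{-6}^x|F_\pm(s\pm iy)|\,ds$$
is continuous and nondecreasing.

Let $Q\ge2$ be an integer and $K=8Q^2+2$. Fix regular points $\theta_+\in(0,\pi)$, $\theta_-\in(-\pi,0)$ and a small $s_0=s_0(\nu,Q)$. Let $Z_T$ be the set of $s\in(0,s_0)$ for which at least one of the intervals
\begin{equation}\label{eq:J}
(\theta_\pm+js,\ \theta_\pm+(j+1)s),\quad1\le j\le K,
\end{equation}
has $\nu$-measure less than $e^{-T}$. Put
$$d(T)=T^{-1}+2Q^2\sqrt{\lambda(T)}+4Q^2T|Z_T|.$$
Conditions (\ref{eq:reg}) and (\ref{eq:M}) give
\begin{equation}\label{eq:sum}
\sum_{k\ge1}d(Q^k)<\infty.
\end{equation}

\begin{lemma}\label{lem:3}
There are an absolute constant $Q$ and a number $T_0(\nu)$ with the following property. Let $T\ge T_0$, $d(T)\le\delta\le1/6$, and $-2\le\xi\le7$. If $N(\xi-12\delta)\le e^T$ and $N(\xi+6\delta)\le e^{Q^2T}$, then $N(\xi)<e^{QT}$.
\end{lemma}

{\it Proof}. Here $C$ denotes absolute constants, independent of $Q$, and $T$ is large in terms of $Q$ and $\nu$. Write $\xi_j=\xi+j\delta$. Fix a smooth $\chi_0$ with values in $[0,1]$, supported in $(-14,3)$ and equal to $1$ on $[-13,2]$. We use Lemma \ref{lem:2} with $I=[\xi_{-14},\xi_3]$ and $\chi(x)=\delta^{-1}\chi_0((x-\xi)/\delta)$.

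Let $Y$ be the closed set of those $y$ for which $v(x,y)\ge-e^{2T}$ whenever $|x-\xi|\le3$. For such $x$ we have $v^-(x,y)\le C\int_{\xi-3}^{\xi+4}u^-(s,y)\,ds$. By Chebyshev's inequality, the complement of $Y$ has $\nu$-measure at most $Ce^{-2T}<e^{-T}$. Therefore the components $I_j$ of $(-\pi,\pi)\setminus Y$ satisfy
\begin{equation}\label{eq:gaps}
\sum|I_j|^2\le2\lambda(T)<\eta^2,\qquad\eta:=\delta/Q^2.
\end{equation}
Put $W=F_++2e^{2T}$.

\medskip
1) {\sl There is a line on which $\log|W|\le CT$.} Choose $s\notin Z_T$ with
$$\frac{\delta}{4Q^2T}<s<\frac{\delta}{2Q^2T}.$$
The intervals (\ref{eq:J}) at $\theta_+$ contain points $y_1<\ldots<y_K$ of $Y$. For $y_1\le y\le y_K$, the mean value property on disks of radius $1/T\le\delta$ gives $|F_+|\le Te^T$ at $x=\xi_{-15}$ and $x=\xi_{-14}$, and $|F_+|\le e^{2Q^2T}$ at $x=\xi_5$. Let $c_j$ be the midpoint of $[y_j,y_{j+1}]$, a segment shorter than $2s$. By the maximum principle in $[\xi_{-15},\xi_5]\times[y_j,y_{j+1}]$,
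$$-v(x,y)\le e^{2T}+2\exp\left(2Q^2T+\frac{x-\xi_5}s\right)\cos\frac{y-c_j}s.$$
For $x\le\xi_4$ the right side is at most $e^{2T}+2$. So $\Re W>0$ in the rectangle $[\xi_{-15},\xi_4]\times[y_1,y_K]$, whose height exceeds $(K-2)s>2\delta/T$. On its middle line $y=y_*$, the Schwarz lemma gives $|W'/W|\le2T/\delta$ for $x\in I$. Integrating from $\xi_{-14}$, we get $\log|W|\le CT$ on $I+iy_*$. Thus $p_W(y_*)\le CT$.

\medskip
2) {\sl This bound spreads across the strip.} By Jensen's inequality and $\delta\ge1/T$, the mean of $\log^+|W|$ over every segment $I+iy$ is at most $CQ^2T$. So Lemma~\ref{lem:2} applies with $\beta=CQ^2T/\delta^2$, and $\beta\eta^2\le CT$. It gives $|p_W'|\le C/\delta\le CT$ on $Y\cap(0,\pi)$. By convexity, $|p_W'|\le CT+\beta|I_j|$ a.e.\ on each $I_j$ with endpoints in $(0,\pi)$. In view of (\ref{eq:gaps}), the variation of $p_W$ between any two points of $Y\cap(0,\pi)$ is at most $CT$.

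The set $Y$ meets $(0,\eta)$ and $(\pi-\eta,\pi)$, and $y_1<y_*<y_K$. Hence $p_W\le CT$ on $[\eta,\pi-\eta]$. The lower strip is treated in the same way, using $\theta_-$. We obtain
\begin{equation}\label{eq:mean}
\int\chi(x)\log^+|F_\pm(x\pm iy)|\,dx\le
\begin{cases}CT,&\eta\le y\le\pi-\eta,\\ CQ^2T,&0\le y\le\pi.\end{cases}
\end{equation}

3) {\sl The jump at $y=0$ is at most $e^{CT}$.} On this line $F_+-F_-=-ig$, where $g$ is real and, by subharmonicity, $g'(x)=v_y(x,+0)-v_y(x,-0)\ge0$. In particular, $g\ge-C$ for $x\ge-6$. Consider in $\Pi_+$ the holomorphic function
$$G(\zeta)=i\left(F_+(\zeta)+\overline{F_-(\bar\zeta)}\right)+e^T.$$
On $I$ we have $\Re G=g+e^T\ge2$. Lemma \ref{lem:2}, with $\beta$ of the same size as before, gives $p_G'(y)\ge-CT-\beta y$. By (\ref{eq:mean}),
$$p_G(0)\le p_G(\eta)+CT+\beta\eta^2\le CT.$$
Since $g$ is nondecreasing and $\chi=1/\delta$ on $[\xi_1,\xi_2]$, we have $\log(g(\xi_1)+e^T)\le p_G(0)$. Thus $|g|\le e^{CT}$ on $[\xi_{-13},\xi_1]$.

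\medskip
4) {\sl Removing the jump.} The Cauchy integral
$$\Gamma(\zeta)=-\frac1{2\pi}\int_{\xi_{-13}}^{\xi_1}\frac{g(t)\,dt}{t-\zeta}$$
has the jump $-ig$, and its $L^2$-norm on each horizontal line is at most $e^{CT}$. So $H=F_\pm-\Gamma$ is holomorphic in $(\xi_{-13},\xi_1)\times(-\pi,\pi)$. By Jensen's inequality, it also satisfies (\ref{eq:mean}). Take a disk of radius $\delta$ with center in $(\xi_{-12},\xi)\times[-\pi/2,\pi/2]$. The mean of $\log^+|H|$ over it is at most $C(T+Q^2T\eta/\delta)\le CT$. Hence $|H|\le e^{CT}$ at the center, and
$$\int_{\xi_{-12}}^{\xi}|F_\pm(x\pm iy)|\,dx\le e^{CT},\quad0\le y\le\pi/2.$$
For $\pi/2\le y\le\pi$ we repeat steps 3 and 4 at the line $y=\pi$, with $F_+(\zeta)$ below it and $F_-(\zeta-2\pi i)$ above it. Altogether, $N(\xi)\le e^T+e^{CT}<e^{QT}$ if $Q$ is a sufficiently large absolute constant. \qed

{\it Proof of Proposition \ref{prop:2}}. Using (\ref{eq:sum}), choose $k_0=k_0(\nu)$ such that $Q^{k_0}\ge T_0$, $\exp Q^{k_0}>N(-2)$, and $\sum_{k\ge k_0}d(Q^k)\le1/12$. For $k\ge k_0$, let $x_k>-2$ be the first point where $N=\exp Q^k$, if there is one. Put $\Delta_k=x_{k+1}-x_k$.

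Suppose that $N(5)\ge\exp Q^{k_0+7}$. Then $\Delta_{k_1}\le1$ and $x_{k_1+1}\le5$ for some $k_1\ge k_0$. Whenever $\Delta_k\le1$ and $x_{k+1}\le7$, we can use Lemma \ref{lem:3} with $T=Q^k$, $\xi=x_{k+1}$, and $\delta=\Delta_k/12+d(Q^k)$. It shows that $N(\xi+6\delta)>\exp Q^{k+2}$. So $x_{k+2}$ exists and
$$\Delta_{k+1}\le\Delta_k/2+6d(Q^k)\le1.$$
These inequalities bound the partial sums of $\sum_{k>k_1}\Delta_k$ by $2$. By induction, all the $x_k$ exist and do not exceed $7$. This is impossible, since $N(7)<\infty$.

Thus $N(5)<\exp Q^{k_0+7}$. By Lemma \ref{lem:1}(b) and the mean value inequality, $M_u(1)\le7M_v(4)\le CN(5)$. \qed

\section{Proof of Theorem \ref{theo:1}}

Fix $\kappa_1\in(1/\pi,\kappa)$ and $\gamma\in(1,\pi\kappa_1)$. Since $\rho(s)\le C(1-s)^3$ on $[0,1]$, there is an integer $\ell$ such that
\begin{equation}\label{eq:ell}
1+\sum_{j\ge2}j^2\int_0^1e^{-(j-1)\ell(1-s)}\rho(s)\,ds<\gamma.
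\end{equation}
With $u\in\cU$ we now associate the functions
$$v(x,y)=\int_0^1u(x+\ell s,y)e^{-\ell s}\rho(s)\,ds,$$
$$S(x)=\frac1\pi\int_{-\pi}^\pi v(x,y)|\sin y|\,dy,\qquad P=\frac{S+S'}2.$$
Integrating by parts in each strip, we get Carleman's formula in differential form:
\begin{equation}\label{eq:carl}
P'(x)=P(x)-\frac{v(x,0)+v(x,\pi)}\pi.
\end{equation}
The function $u(z)-u(\bar z)$ has no Riesz mass and so extends harmonically to $\C$. Therefore $\frac1\pi\int_{-\pi}^\pi v(x,y)\sin y\,dy=be^x$ with a constant $b=b(u)$.

\begin{lemma}\label{lem:4}
There is $L=L(\nu,\kappa)$ with the following property. Let $u\in\cU$, $q>0$, $m_u(-L)\ge0$, $S(0)\le1$, and $\int u^-(x,y)\,d\nu(y)\le q$ for $|x|<L$. Then

{\rm(a)} $M_u(0)\le L(1+q)$;

{\rm(b)} if, in addition, $P(0)=1$, $P(x)\le e^x$ on $(-L,0)$, and $|b|\le1/L$, then $P'(0)<1+\kappa_1\psi(Lq)$.
\end{lemma}

{\it Proof}. We use the compactness theorem for subharmonic functions \cite[Section 3.2]{H}. If a sequence is locally uniformly bounded above and has nonnegative means on the unit circle, then a subsequence $h_n$ converges in $L^1_{loc}$ to a subharmonic function $h$, and $\limsup\max_Eh_n\le\max_Eh$ for compact $E$. For $h_n\in\cU$ we have $h\in\cU$, and the convergence is locally uniform off $\R$.

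Suppose that, for each $L=n$, the lemma fails for some $u_n$ and $q_n$. Put $R_n=M_{u_n}(0)+q_n$. By repeated use of Proposition \ref{prop:2}, the functions $u_n/R_n$ are locally uniformly bounded above. Two observations apply to the limits $h$ taken below. First, by Lemma \ref{lem:1}(a), the smoothings converge with all derivatives, locally uniformly in the closed strips. Second, if the $\nu$-integrals of the negative parts tend to $0$, then $h\ge0$. This follows from Fatou's lemma off $\R$, since $\nu$ charges every interval, and from upper semicontinuity on $\R$.

If $R_n/(1+q_n)\to\infty$ along a subsequence, a limit $h$ of $u_n/R_n$ satisfies $h\ge0$, $S_h(0)\le0$, and $M_h(0)\ge1$. The first two properties force $h\equiv0$, which contradicts the third. So $R_n=O(1+q_n)$, and for large $n$ it is (b) that fails. By (\ref{eq:carl}) and Lemma \ref{lem:1}(a),
$$2\kappa_1nq_n\le\kappa_1\psi(nq_n)\le P_n'(0)=O(1+q_n).$$
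Hence $q_n\to0$, and we may assume that $u_n\to h\in\cU$, $h\ge0$.

We have $b(h)=0$, $P_h(0)=1$, and $P_h(x)\le e^x$ for $x<0$. By (\ref{eq:carl}), $e^{-x}P_h(x)$ is nonincreasing. So $P_h(x)=e^x$ for $x\le0$, and the smoothing $\tilde h$ of $h$ vanishes at $(x,0)$ and $(x,\pi)$ for these $x$. This means that $h=0$ a.e.\ on the real interval $(-e^\ell,e^\ell)$. By reflection,
$$h(x,\pm y)=\sum_{j\ge1}a_j^\pm e^{jx}\sin jy,\quad x<\ell,\ 0<y<\pi.$$
Here $a_1^++a_1^-=2P_h(0)=2$ and $a_1^+-a_1^-=2b(h)=0$, so $a_1^\pm=1$. Since $h\ge0$ and $|\sin jy|\le j\sin y$, we get $|a_j^\pm|\le je^{-(j-1)\ell}$. Thus $|\tilde h_y(0,y)|$ does not exceed the left side of (\ref{eq:ell}). For large $n$, the function $v_n(0,\cdot)$ is therefore Lipschitz with constant $\gamma$.

Put $a=v_n^-(0,0)/\gamma$. Then $v_n^-(0,y)\ge(a-|y|)^+$, so
$$\Psi_+(a)\le\int v_n^-(0,y)\,d\nu(y)\le q_n.$$
Hence $v_n^-(0,0)\le\gamma\psi_+(q_n)$, and likewise $v_n^-(0,\pi)\le\gamma\psi_-(q_n)$. Now (\ref{eq:carl}) gives
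$$P_n'(0)\le1+\frac\gamma\pi\psi(q_n)<1+\kappa_1\psi(nq_n),$$
a contradiction. \qed

{\it Proof of Theorem \ref{theo:1}}. Adding a positive constant to $u$, we may assume that $m_u(0)\ge0$. Let $W$ be a solution of
\begin{equation}\label{eq:W}
W'=W\left(1+\kappa_1\psi\left(LV(e^{x+L})/W\right)\right),\quad x\ge0,
\end{equation}
with $W(0)>\max\{L|b|,\,S(0),\,\max_{[0,L]}P\}$. Note that $e^{-x}W$ increases. As long as $P\le W$, we also have $S\le W$, because
$$(e^xS)'=2e^xP\le2e^xW\le(e^xW)'.$$

Suppose there is a first point $x_*$ where $P=W$. Then $x_*>L$. Lemma \ref{lem:4}(b) applies to $u(e^{x_*}z)/W(x_*)$ with $q=V(e^{x_*+L}-0)/W(x_*)$. It shows that $P'(x_*)$ is less than the left derivative of $W$ at $x_*$, which is impossible. So $P<W$ and $S\le W$ for all $x\ge0$. By Lemma \ref{lem:4}(a),
\begin{equation}\label{eq:MW}
M_u(x)\le L\left(W(x)+V(e^{x+L})\right),\quad x\ge L.
\end{equation}

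The function $W_1(x)=LU_\kappa(e^{x+L})$ solves (\ref{eq:W}) with $\kappa$ in place of $\kappa_1$. Wherever $W\ge W_1$, we have
$$0\le(\log W-x)'\le\frac{\kappa_1}\kappa(\log W_1-x)'.$$
So if $W\le W_1$ at one point, this remains true afterwards. Otherwise
$$e^{-x}W_1<e^{-x}W\le C(e^{-x}W_1)^{\kappa_1/\kappa}$$
for all $x$, and $e^{-x}W$ is bounded. In both cases $W\le W_1+O(e^x)$. Finally, $rU_\kappa'\ge2\kappa V$, so $V(r)\le U_\kappa(er)/(2\kappa)$. The theorem follows from (\ref{eq:MW}), with $A=e^{L+1}$. \qed

{\it Proof of Corollary \ref{cor:1}}. Take $\kappa=1$ and define $q_0$ by $\psi(q_0)=\delta/2$. While $U_1>V/q_0$, the function $r^{\delta/2}U_1/V$ is nonincreasing. Hence $U_1\le V/q_0$ for large $r$. Also $r=o(V(r))$, so Theorem \ref{theo:1} gives the result. \qed

\section{Proofs of Theorems \ref{theo:2} and \ref{theo:3}}

{\it Proof of Theorem \ref{theo:2}}. Write $U=U_\kappa$, $a_\pm=\psi_\pm(V/U)$, and $\sigma_\pm=\kappa Ua_\pm$. Then $a_\pm\to0$ and $(U/r)'=(\sigma_++\sigma_-)/r^2$. By concavity, $U\psi_\pm(V/U)$ is nondecreasing in both $U$ and $V$. So the functions $\sigma_\pm$ are nondecreasing.

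Choose $\epsilon>0$ with $\gamma:=\pi\kappa(1+\epsilon)<1$, and a smooth $\phi\ge0$ supported in $(1,1+\epsilon)$ with $\int\phi(t)t^{-2}dt=1$. The function
$$k(z)=z^2\int\frac{\phi(t)\,dt}{t^2(z-t)}$$
is smooth in each closed half-plane, and $\Im k(x\pm i0)=\mp\pi\phi(x)$. Moreover, $|k'(z)|\le C|z|$ for $|z|\le1$ and $|k'(z)-1|\le C|z|^{-2}$ for $|z|\ge1$. In this proof $C$ depends only on $\phi$.

Let $\eta\in(0,1/2)$, and take $R>1$ such that $\sigma_++\sigma_-\le\eta U$ on $[R,\infty)$. Put $B(r)=U(r)/r$ for $r\ge R$ and $B(r)=B(R)$ for $r<R$. Then $B(t)\le B(r)\max\{1,(t/r)^\eta\}$. For $\Im z\ge0$ define
$$F(z)=B(R)z+\int_R^\infty\left[k(z/t)\sigma_+(t)-k(-z/t)\sigma_-(t)\right]\frac{dt}t.$$
For $|z|=r$, the bounds on $k'$ give
\begin{equation}\label{eq:F}
|F'(z)-B(r)|\le C\eta\int_0^\infty\min\left\{\frac rt,\frac{t^2}{r^2}\right\}B(t)\,\frac{dt}t\le C_1\eta B(r).
\end{equation}
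Fix $\eta$ so that $C_1\eta<\min\{1-\gamma,1/4\}$. Let $u=\Im F$ in the upper half-plane and $u(\bar z)=u(z)$. Since $\Re F'>0$ on $\R$, we have $u\in\cU$.

On $[-R,R]$ the function $u$ vanishes, so $u\ge0$ in $|z|\le R$. For $r\ge R$,
$$u(\pm r)=-\pi\int_R^\infty\phi(r/t)\sigma_\pm(t)\,\frac{dt}t\ge-\gamma U(r)a_\pm(r).$$
By (\ref{eq:F}), $\partial u/\partial\theta=\Re(zF')\ge U(r)(\cos\theta-C_1\eta)$ in the upper half-plane. Hence
$$u(re^{i\theta})\ge U(r)\left(\sin\theta-C_1\eta\theta-\gamma a_+(r)\right),\quad0\le\theta\le\pi/2.$$
In particular, $u(ir)\ge U(r)/2$ for large $r$. There is $\theta_1>0$, independent of $R$, such that $\sin\theta-C_1\eta\theta\ge\gamma\min\{\theta,\theta_1\}$ on $[0,\pi/2]$. Take $R$ so large that $a_\pm\le\theta_1$ on $[R,\infty)$. Then $u^-(re^{i\theta})\le U(r)(a_+-|\theta|)^+$ for $|\theta|\le\pi/2$. In the same way, $u^-(re^{i\theta})\le U(r)(a_--\pi+|\theta|)^+$ for the remaining $\theta$. So
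$$\int u^-(re^{i\theta})\,d\nu(\theta)\le U(r)\left(\Psi_+(a_+)+\Psi_-(a_-)\right)=2V(r),$$
and $u/2$ is the required function. \qed

{\it Proof of Corollary \ref{cor:2}}. If the integral converges, then $U_\kappa=O(r)$ by (\ref{eq:ode}) and $U_\kappa\ge r$, and Theorem \ref{theo:1} applies.

Suppose it diverges. It still diverges for $\min\{V(t),t\}$. Indeed, either this function equals $V$ for large $t$, or it is at least $t/2$ on infinitely many disjoint intervals $[t_n,2t_n]$. So we may assume $V(t)\le t$. If $U_\kappa\le Kr$, then $\psi(V/U_\kappa)\ge\psi(V/r)/K$ by concavity, and (\ref{eq:ode}) gives a contradiction. Hence $U_\kappa/r\to\infty$, and Theorem \ref{theo:2} applies. \qed

{\it Proof of Theorem \ref{theo:3}}. We regard $\nu$ as a measure on the circle. After a rotation and, if necessary, a reflection, the hypothesis concerns the arcs $(0,s)$. It provides a nonincreasing sequence $\ell_k\to0$, with $\ell_1\le1$, such that
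$$\sum_{k\ge1}\ell_k=\infty,\qquad\nu(0,\ell_k)\le\exp(-2^{k+2}).$$

For $\Re p\ge0$, let $\omega=\sqrt{ip}$ with $0\le\arg\omega\le\pi/2$, and put
$$\varphi(p)=-p+\frac p{(1+\omega)^2}.$$
Since $|1+\omega|^2\ge1+|p|$, we have $\Re\varphi(p)\le1-\Re p$ and $|\varphi(p)|\le2|p|^{3/2}$. On the lower imaginary half-axis $\omega$ is real, so $\Re\varphi=0$ there. The function
$$g(s)=\exp\sum_{k\ge1}2^k\varphi\left(\frac{\ell_ks}{9\cdot2^k}\right)$$
is holomorphic and zero-free in $\Re s>0$ and continuous up to the boundary. It satisfies $|g(i\tau)|=1$ for $\tau\le0$. For $X>0$ we have $\sum_k2^k\min\{1,2(2^{-k}X)^{3/2}\}\le9X$. Applying this to the terms with $k>n$, we get, for every $n\ge0$,
\begin{equation}\label{eq:g}
\log|g(s)|\le2^{n+1}-\frac{\Re s}9\sum_{k\le n}\ell_k+\ell_{n+1}|s|.
\end{equation}

Consequently, $f(z)=\sum_{m\ge1}m^{-2}g(m-\frac12)z^m$ is a transcendental entire function. For $0<\theta<2\pi$ it has the Lindel\"of representation
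$$f(re^{i\theta})=-\frac1{2i}\int_{1/2-i\infty}^{1/2+i\infty}\frac{g(s-\frac12)\,r^se^{is(\theta-\pi)}}{s^2\sin\pi s}\,ds.$$
This follows from the residue theorem: by (\ref{eq:g}) with $n$ large, the integrals over the right semicircles $|s-\frac12|=m\in{\mathbb N}$ tend to zero. At $s=\frac12+i\tau$, the modulus of $e^{is(\theta-\pi)}/\sin\pi s$ is at most $2e^{-\tau\theta}$ for $\tau\ge0$, and at most $2$ for $\tau\le0$. So (\ref{eq:g}) gives
$$|f(re^{i\theta})|\le C\sqrt r\,\exp2^{n+1},\quad\ell_{n+1}\le\theta\le2\pi,\ n\ge0.$$
Therefore
$$\int|f(re^{i\theta})|\,d\nu(\theta)\le C\sqrt r\Big(e^2+\sum_{n\ge1}\exp(2^{n+1}-2^{n+2})\Big)=C'\sqrt r.$$
The nonconstant entire function $f(z)/z$ is bounded outside every angle $0<\theta<\ell_n$. By the Phragm\'en--Lindel\"of principle, it has infinite order. We take $u=c\,\Re(f(z)/z)$ with a small $c>0$. \qed

{\it Proof of Corollary \ref{cor:3}}. Sufficiency follows from Proposition \ref{prop:1}(c) and Corollary \ref{cor:1}. If (\ref{eq:ll}) fails, the integral diverges at an endpoint $\theta_0$ of an interval of monotonicity, and $w$ decreases towards $\theta_0$. If it is, say, the left endpoint, then $\nu(\theta_0,\theta_0+s)\le w(\theta_0+s)$ for small $s$. Theorem \ref{theo:3} gives a counterexample with $V(r)=r^2$. \qed

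{\bf Remarks}. 1. {\sl Theorem \ref{theo:1} is false for $\kappa=1/\pi$.} Let $w=c\exp(-\sin^{-2}\theta)$, let $a>0$ be small, and put $\alpha=\pi/(\pi-2a)$. The function $u=r^\alpha\cos\alpha(\pi/2-|\theta|)$ belongs to $\cU$ and satisfies (\ref{eq:hyp}) with $V(r)=2\alpha\Psi_+(a)r^\alpha$. By (\ref{eq:ode}), the ratio $q=V/U_{1/\pi}$ solves $rq'/q=\frac2\pi(\alpha a-\psi_+(q))$, so it tends to $\Psi_+(\alpha a)$. Hence
$$\lim_{r\to\infty}\frac{u(ir)}{U_{1/\pi}(r)}=\frac{\Psi_+(\alpha a)}{2\alpha\Psi_+(a)}\ge\frac12\inf_{0<\theta<a}\frac{w(\alpha\theta)}{w(\theta)}\ge c'e^{2/(\pi a)}.$$
Letting $a\to0$, we see that no constants $c$ and $A$ serve for all $V$.

\medskip
2. {\sl Regular points cannot be omitted from the definition of $\cM$.} Let $\nu_n$ be the uniform probability measure on the $2^n$-th roots of unity, and let $\nu=c\sum_{n\ge1}e^{-n2^n}\nu_n$. Then $\lambda(t)=O(t^{-1/2})$, so (\ref{eq:M}) holds, and all the integrals in Theorem \ref{theo:3} converge. Consider the harmonic function
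$$u(re^{i\theta})=\sum_{k\ge1}\frac{r^{2^k}\cos2^k\theta}{(2^k)!}.$$
Since $\cos2^k\theta=1$ on the support of $\nu_n$ for $n\le k$, it satisfies (\ref{eq:hyp}) with $V(r)=C\sum_{k\ge1}(re^{-k})^{2^k}/(2^k)!$. Here $r^{-2}V(r)$ increases, but $V(Ar)=o(u(r))$ for every $A$. We do not have a necessary and sufficient condition that covers all measures.

\begin{thebibliography}{99}

\bibitem{Be} A. Beurling, {\em Analytic continuation across a linear boundary}, Acta Math. {\bf128} (1972), 153--182.

\bibitem{C} T. Carleman, {\em Extension d'un th\'eor\`eme de Liouville}, Acta Math. {\bf48} (1926), 363--366.

\bibitem{D} Y. Domar, {\em On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. {\bf3} (1957), 429--440.

\bibitem{H} L. H\"ormander, Notions of Convexity, Birkh\"auser, Boston, 1994.

\bibitem{L} B.Ya. Levin, Lectures on Entire Functions, Amer. Math. Soc., Providence, RI, 1996.

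\bibitem{LP} A. Logunov and H. Papazov, {\em An elliptic adaptation of ideas of Carleman and Domar from complex analysis related to Levinson's log log theorem}, arXiv:2012.07169.

\bibitem{M} V.I. Matsaev, {\em On the growth of entire functions that admit a certain estimate from below}, Dokl. Akad. Nauk SSSR {\bf132} (1960), 283--286.

\bibitem{MM} V.I. Matsaev and E.Z. Mogulski, {\em A division theorem for analytic functions with the given majorant and some of its applications}, Zap. Nauchn. Sem. LOMI {\bf56} (1976), 73--89.

\bibitem{MOS} V. Matsaev, I. Ostrovskii and M. Sodin, {\em Variations on the theme of Marcinkiewicz' inequality}, arXiv:math/0007013.

\bibitem{R} A. Rashkovskii, {\em Classical and new $\log\log$-theorems}, arXiv:0710.3538.

\end{thebibliography}

\end{document}
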